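\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GL}{\mathrm{GL}}

\title{Rank $2$ Affine Manifolds in Genus $3$\\ Without Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
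\maketitle

\begin{abstract}
Aulicino, Nguyen, and Wright showed that every rank two affine manifold of genus three translation surfaces is a Prym locus or a locus of unramified double covers. We give a short, self-contained proof that treats all strata at once. It uses no induction, no degeneration, and no list of cylinder diagrams.
\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic $1$-form on a compact Riemann surface defines a flat metric with cone points, and the pair is called a translation surface. The group $\GL^+(2,\R)$ acts on each stratum of translation surfaces. By \cite{EM,EMM}, every orbit closure is an \emph{affine manifold}, cut out in period coordinates by real linear equations. Its \emph{rank}, defined in \cite{WrCyl}, is half the number of independent absolute periods.

This paper gives a new proof of the classification of rank two affine manifolds in genus three. That classification is the main ingredient in the following theorem of Aulicino and Nguyen \cite{AN20}.

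\begin{MainThm}\label{thm:A}
Let $M$ be a translation surface in a connected component $\cH^*(\kappa)$ of a genus three stratum. At least one of the following holds.
\begin{itemize}
\item The orbit of $M$ is dense in $\cH^*(\kappa)$, or in the intersection of $\cH^*(\kappa)$ with the hyperelliptic locus, the Prym locus, or both.
\item $M$ is completely periodic, and only finitely many numbers occur as ratios of circumferences of parallel cylinders on $M$.
\end{itemize}
\end{MainThm}

The rank two classification was first obtained one stratum at a time, in the four papers \cite{NW,ANW,AN16,AN20}. They examine the possible cylinder diagrams, and collapse cylinders in order to reach strata treated earlier. Apisa \cite{Apisa} later found a much shorter proof, by induction on the number of relative periods. His note draws on several long works: the classification of geminal subvarieties \cite{AWgem}, the theory of cylinder degenerations and the arguments of Section 12 of \cite{AWhigh}, and the results of \cite{ApisaMHD} on cylinder rigidity and minimal homological dimension.

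The proof below uses none of these results, and it never leaves the stratum. We quote only three general facts about affine manifolds (Theorems \ref{thm:tangent} and \ref{thm:cyl}), all of which the earlier proofs also use. Two observations replace the case analysis and the induction. First, an elementary congruence argument perturbs a surface so that the complement of a suitable family of cylinders becomes a \emph{single} cylinder (Proposition \ref{prop:prepared}). Second, twisting this cylinder shows that no vertical path through the family is longer than the average, so all such paths have the same length (Lemma \ref{lm:height}).

Several ideas are borrowed. Twisting cylinders to create transverse ones, and then comparing proportions, is the method of \cite{NW,ANW,AN16}. Perturbing to remove accidentally parallel saddle connections is standard since \cite{MWbdry}. Apisa \cite{Apisa} also starts from an equivalence class with non-homologous core curves, and uses that its complement has genus one. That a well placed free cylinder forces an involution is the theme of \cite[Thm.~7.2]{AWhigh}. Our final three-cylinder configuration appears in \cite[Lem.~5.3]{AN16} and \cite[Sect.~3]{AN20}; in the latter it is resolved using the classification in smaller strata.

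\subsection{Statement of the Main Result}

Let $(X,\omega)$ have genus three. A \emph{Prym involution} is a holomorphic involution $\tau$ of $X$ with four fixed points and $\tau^*\omega=-\omega$. The surfaces that have one form the \emph{Prym locus} $\cP$. The surfaces with $X$ hyperelliptic form the \emph{hyperelliptic locus} $\cL$.

\begin{theorem}\label{thm:main}
Every rank two affine manifold $\cM$ in a connected component $\cH^*(\kappa)$ of a genus three stratum is a component of $\cP\cap\cH^*(\kappa)$ or of $\cP\cap\cL\cap\cH^*(\kappa)$. In the second case, $\cM$ is a component of the locus of unramified double covers of surfaces in $\cH(2)$ or in $\cH(1,1)$.
\end{theorem}

These components are well known, and we recall how to list them. The form $\omega$ has even order at the fixed points of a Prym involution, and its other zeros come in pairs. So $\omega^2$ descends to a quadratic differential in one of five genus one strata $\cQ(\cdot)$, each of which is connected \cite[Thm.~1.2]{Lanneau}. We write $\tilde\cQ(\cdot)$ for the corresponding parts of $\cP$.

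An unramified double cover of a genus two surface is specified by a pair of Weierstrass points. Monodromy permutes these points arbitrarily, except that it fixes the zero in $\cH(2)$. This gives one locus $\tilde\cH(1,1)$, and two loci $\tilde\cH^{\rm hyp}(2)$ and $\tilde\cH^{\rm odd}(2)$, according to whether or not the pair contains the zero. The complete list of rank two affine manifolds is therefore as follows, with none in $\cH^{\rm hyp}(4)$ or $\cH(3,1)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\cH^*(\kappa) & \cP\cap\cH^*(\kappa) & \cP\cap\cL\cap\cH^*(\kappa)\\ \hline
\cH^{\rm odd}(4) & \tilde\cQ(3,-1^3) & \emptyset\\
\cH^{\rm hyp}(2,2) & \tilde\cQ(1^2,-1^2) & \tilde\cH^{\rm hyp}(2)=\tilde\cQ(1^2,-1^2)\\
\cH^{\rm odd}(2,2) & \tilde\cQ(4,-1^4) & \tilde\cH^{\rm odd}(2)\\
\cH(2,1^2) & \tilde\cQ(2,1,-1^3) & \emptyset\\
\cH(1^4) & \tilde\cQ(2^2,-1^4) & \tilde\cH(1,1)
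\end{array}
\]

Theorem \ref{thm:A} follows as in \cite{AN20}. An orbit closure of rank three is $\cH^*(\kappa)$ or $\cL\cap\cH^*(\kappa)$ by \cite[Thm.~1.1]{MWfull}. Rank two is Theorem \ref{thm:main}. In rank one, the second alternative holds by \cite[Thm.~1.5]{WrCyl} and \cite[Thm.~1.4]{MWbdry}.

\subsection{Outline}

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:nonhom} we find an equivalence class of cylinders that are not all homologous. In Section \ref{sec:free} we turn the complement of such a class into one free cylinder. In Section \ref{sec:simple} we twist that cylinder to produce a class of simple cylinders. Applying Section \ref{sec:free} to the new class gives a surface made of one free cylinder and two simple ones. In Section \ref{sec:three} we read off the Prym involution and the tangent space of $\cM$ from this surface.

\section{Preliminaries}\label{sec:prelim}

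From now on, $\cM$ is a rank two affine manifold in genus three, $M=(X,\omega)$ is a surface in $\cM$, and $\Sigma$ is the set of zeros of $\omega$.

\medskip
\noindent\textbf{The Tangent Space}: Write $[\omega]=x+iy$ with $x,y\in H^1(X,\Sigma;\R)$. Period coordinates identify a neighborhood of $M$ in (a branch of) $\cM$ with an open subset of $T+iT$, for a subspace $T\subset H^1(X,\Sigma;\R)$. We transport cohomology along the deformations that we perform, so $T$ does not change. Affine manifolds are connected, and two of them that share a nonempty open subset are equal. Let $p$ be the projection to $H^1(X;\R)$. Rank two means that $\dim p(T)=4$.

\begin{theorem}\label{thm:tangent}
For any affine manifold in genus $g$,
\begin{itemize}
\item[(a)] the intersection form is nondegenerate on $p(T)$ \cite[Thm.~1.4]{AEM};
\item[(b)] $T$ is defined over a number field of degree at most $2g/\dim p(T)$ \cite[Thm.~1.5]{WrField}.
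\end{itemize}
\end{theorem}

In our case $T$ is therefore defined over $\Q$. A vector in a rational subspace $V$ is \emph{generic in $V$} if no smaller rational subspace contains it. Generic vectors and rational vectors are both dense in $V$. If $y$ is rational, then $M$ is horizontally periodic.

\medskip
\noindent\textbf{Cylinder Deformations}: Cylinders are open and maximal, and core curves of parallel cylinders are oriented in the same direction. Core curves are nonseparating, so two parallel ones are either homologous or linearly independent in $H_1(X;\R)$. If $X$ is cut along core curves of distinct parallel cylinders, every piece contains a zero and has negative Euler characteristic. A cylinder is \emph{simple} if each of its sides is a single saddle connection.

Two saddle connections or closed geodesics are \emph{$\cM$-parallel} if they define proportional functionals on $T$. Equivalently, they stay parallel on all nearby surfaces in $\cM$. Applied to core curves, this relation divides the cylinders of $M$ into \emph{equivalence classes}. A cylinder is \emph{free} if it is alone in its class. For a closed curve $\gamma\subset X\setminus\Sigma$, let $\gamma^*\in H^1(X,\Sigma;\Z)$ be the intersection number with $\gamma$.

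\begin{theorem}[{\cite[Thm.~5.1]{WrCyl}}]\label{thm:cyl}
Let $\cD$ be an equivalence class of cylinders, with core curves $\delta_j$ and heights $w_j$. Applying the same shear to all cylinders of $\cD$, while fixing the rest of the surface, keeps the surface in $\cM$. In particular, $\sigma_\cD:=\sum w_j\delta_j^*$ belongs to $T$.
\end{theorem}

For a saddle connection or closed geodesic $a$ transverse to $\cD$, let $P(a,\cD)$ be the fraction of $a$ covered by the cylinders of $\cD$. The next lemma is a form of \cite[Prop.~3.2]{NW}.

\begin{lemma}\label{lm:prop}
If $a$ and $a'$ are $\cM$-parallel, then $P(a,\cD)=P(a',\cD)$.
\end{lemma}

\begin{proof}
We may take $\cD$ horizontal. Then $P(a,\cD)=|\sigma_\cD(a)/y(a)|$, and both $\sigma_\cD$ and $y$ lie in $T$.
\end{proof}

\noindent\textbf{Clean Directions}: Call a direction \emph{clean} if it contains a cylinder and all of its saddle connections are $\cM$-parallel. The cylinders in a clean direction form one equivalence class. For a core curve $\gamma$, put $T_\gamma=\{v\in T: v(\gamma)=0\}$.

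\begin{lemma}\label{lm:clean}
Let $\gamma$ be the core curve of a horizontal cylinder.
\begin{itemize}
\item[(a)] If $y$ is generic in $T_\gamma$, then the horizontal direction is clean.
\item[(b)] If the horizontal direction is clean, then it is not periodic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A horizontal saddle connection is a rational functional that vanishes at $y$. It therefore vanishes on $T_\gamma$, and is proportional to $\gamma$ on $T$.

(b) The elements of $T_\gamma$ vanish on all horizontal saddle connections. On a horizontally periodic surface, such classes are combinations of the duals of the horizontal core curves. Then $p(T_\gamma)$ would be an isotropic subspace of $p(T)$ of dimension at least three, contrary to Theorem \ref{thm:tangent}(a).
\end{proof}

\noindent\textbf{Strips}: Suppose that $M$ is horizontally periodic, that $B$ is a free horizontal cylinder with core curve $\beta$, and that $x$ is generic in $T$. The last condition can be achieved by a small change of $x$, which preserves the horizontal cylinders and saddle connections. It implies that there are no vertical saddle connections, so the vertical flow is minimal.

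From each zero, follow every vertical separatrix until it is about to enter $B$. This gives disjoint trees, one for each zero. They cut $X\setminus B$ into rectangles, called \emph{strips}, which run upward from the top of $B$ to the bottom of $B$. A saddle connection lying on both sides of $B$ counts as a strip of height zero.

Shearing $B$ replaces $x$ by $x+t\beta^*$ and does not affect the strips. Given a strip $J$, we can shear $B$ so that the upper side of $J$ lies directly below its lower side in $B$. We call this \emph{closing} $J$. The strip then extends to a vertical cylinder whose core curve $\delta_J$ crosses $B$ once.

\begin{lemma}\label{lm:strips}
In this situation,
\begin{itemize}
\item[(a)] $\beta$ and the curves $\delta_J$ span $H_1(X;\R)$;
\item[(b)] if a shear of $B$ creates a vertical cylinder, then the vertical direction becomes clean.
\end{itemize}
\end{lemma}

\begin{proof}
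(a) Every loop can be pushed off the trees. Their complement is the annulus $B$ with one band attached for each strip.

(b) Let $\delta$ be the core curve of the new cylinder. It crosses $B$, and the new real part is the image of $x$ under the projection $T\to T_\delta$ along $\beta^*$. This projection is rational and onto, so the image is generic in $T_\delta$. Apply Lemma \ref{lm:clean}(a) to the vertical direction.
\end{proof}

\section{Getting Non-Homologous Cylinders}\label{sec:nonhom}

\begin{proposition}\label{prop:nonhom}
Some surface in $\cM$ has a clean direction containing two non-homologous cylinders.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lm:clean}(a), a small deformation makes the direction of any given equivalence class clean. So $\cM$-parallel cylinders are always homologous, and Theorem \ref{thm:cyl} gives $p(\gamma^*)\in p(T)$ for every core curve $\gamma$ on every surface in $\cM$. Since $\dim p(T)<6$, Lemma \ref{lm:strips}(a) shows that no horizontally periodic surface in $\cM$ has a free horizontal cylinder.

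Following \cite[Sect.~8]{WrCyl}, take a horizontally periodic surface in $\cM$ with as many horizontal cylinders as possible. Suppose that they form a single class, and let $\gamma$ be one of the core curves. Move $y$ to a nearby generic point of $T_\gamma$. The cylinders stay horizontal, and by Lemma \ref{lm:clean} they no longer fill the surface. Moving $y$ to a nearby rational point of $T_\gamma$ then gives a periodic surface with more cylinders, which is impossible.

So there are at least two classes, each with at least two cylinders. Choose core curves $\gamma,\gamma'$ from one and $\beta,\beta'$ from the other. Each pair cuts $X$ into two sides. Their Euler characteristics are negative and even, so they all equal $-2$. The curves $\beta$ and $\beta'$ lie on the same side of $\gamma\cup\gamma'$. Indeed, otherwise $\beta$ would have intersection number zero with every loop on its side, so it would separate that side and be homologous to $0$ or $\pm\gamma$.

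The other side $X_1$ of $\gamma\cup\gamma'$ is thus contained in one side $X_2$ of $\beta\cup\beta'$. The region between $X_1$ and $X_2$ is nonempty, is bounded by core curves of distinct cylinders, and has Euler characteristic zero. This is a contradiction.
\end{proof}

\section{Getting a Free Cylinder}\label{sec:free}

In this section we deform the surface just found into one of the following shape.

\begin{definition}\label{def:prepared}
A horizontally periodic surface $M\in\cM$, with $x$ generic in $T$, is \emph{prepared} if its horizontal cylinders consist of a free cylinder $B$ and one other equivalence class $\cC$, and the following hold.
\begin{itemize}
\item[(i)] The core curves of $\cC$ span a plane in $H_1(X;\R)$.
\item[(ii)] Read from left to right, the top and the bottom of $B$ are
\[
G_1I_1G_2I_2\cdots G_mI_m \qquad\text{and}\qquad G_1O_1G_2O_2\cdots G_mO_m .
\]
The $G_l$ are saddle connections, called \emph{gaps}. The $I_l$ and $O_l$ are possibly empty chains of saddle connections $\cM$-parallel to $\cC$. The nonempty $I_l$ are called \emph{entrances}, and the nonempty $O_l$ are called \emph{exits}.
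\item[(iii)] The bottom of a cylinder of $\cC$ shares saddle connections with at most one entrance, and its top with at most one exit.
\item[(iv)] Every gap is longer than $5\ell$, where $\ell$ is the greatest length of an entrance or exit.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:prepared}
Suppose that the horizontal direction of $M\in\cM$ is clean, and that its class $\cC$ of horizontal cylinders contains two non-homologous cylinders. Then there are prepared surfaces arbitrarily close to $M$ with the same class $\cC$.
\end{proposition}

Let $K$ be the union of the zeros, horizontal saddle connections, and horizontal cylinders of $M$. By Lemma \ref{lm:clean}(b), the open set $S=X\setminus K$ is not empty. Add one point at each end of $S$ to get a closed surface $\hat S$, and let $E$ be the set of added points.

\begin{lemma}\label{lm:torus}
The core curves of $\cC$ span a plane, $\hat S$ is a torus, and the horizontal foliation extends to $\hat S$ without singularities.

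Cut $X$ along the core curves of $\cC$, and let $Z$ be the piece containing $S$. Then $Z$ has at most four boundary circles. Collapsing each component of $Z\cap K$ to a point gives $\hat S$, and every point of $E$ is the image of at least one boundary circle.
\end{lemma}

\begin{proof}
At each end of $S$, incoming and outgoing separatrices alternate. If there are $j$ of each, the added point has $2j$ prongs. We have $j\geq1$, since otherwise the leaves near this end would be closed and would lie in $K$. By the Euler--Poincar\'e formula, each component of $\hat S$ has Euler characteristic $\sum(1-j)\leq0$, and hence positive genus.

If the core curves of $\cC$ span a space of dimension $r$, then the pieces obtained by cutting along them have total genus $3-r$. By hypothesis $r\geq2$. It follows that $r=2$, that $\hat S$ is a torus, that $j=1$ at every end, and that $Z$ has genus one. The number of boundary circles of $Z$ is then $-\chi(Z)\leq4$.

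Since $S$ and $Z$ have the same genus, each component of $Z\cap K$ has a planar neighborhood and is adjacent to only one end of $S$. If a component contained no boundary circle, this neighborhood would be a disc, and the component would be a tree of saddle connections. Every zero has at least four horizontal prongs, so such a tree emits at least four separatrices. This contradicts $j=1$.
\end{proof}

Let $\gamma$ be a core curve of $\cC$. Every $v\in T_\gamma$ vanishes on the horizontal saddle connections, so it induces classes
\[
\hat v\in H^1(\hat S,E;\R) \qquad\text{and}\qquad \bar v\in H^1(\hat S;\R).
\]
Both are given by rational linear maps. For $v$ near $y$, let $M_v\in\cM$ be the surface with periods $x+iv$. All of $K$ stays horizontal on $M_v$. So the horizontal foliation of $M_v$ again gives a nonsingular measured foliation of $\hat S$, with class $\hat v$.

If the group $\Lambda_v=\bar v(H_1(\hat S;\Z))$ is discrete, integration defines a fibration $\hat S\to\R/\Lambda_v$ whose fibers are the leaves. On $M$ itself, $S$ contains no closed leaf, so $\bar y$ is not a multiple of a rational class. Consequently
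\begin{equation}\label{eq:onto}
v\mapsto\bar v \quad\text{maps $T_\gamma$ onto } H^1(\hat S;\R)\cong\R^2 .
\end{equation}

Say that a rational $v\in T_\gamma$ \emph{aligns} a subset $Q\subset E$ if
\[
\hat v(H_1(\hat S,Q;\Z))=\Lambda_v\neq0 .
\]
For $v$ near $y$, this means that $Q$ lies on a single leaf.

\begin{lemma}\label{lm:align}
Any two points of $E$ can be aligned. If $Q\subset E$ can be aligned, then the vectors that align it are dense in $T_\gamma$.
\end{lemma}

\begin{proof}
Join the two points by a path $a$. The kernel of \eqref{eq:onto} has codimension two, so some rational $v$ has $\hat v(a)=0$ and $\bar v\neq0$. This $v$ aligns them.

Now let $v$ align $Q$, scaled so that $\Lambda_v=\Z$. Thus $\bar v$ is a primitive vector in $H^1(\hat S;\Z)\cong\Z^2$. Take $z\in T_\gamma$ rational, with $\hat z$ integral and $d=\det(\bar v,\bar z)\neq0$. By \eqref{eq:onto}, the rational multiples of such $z$ are dense. Let $N$ be a nonzero multiple of $d$. A prime dividing $\bar v+N\bar z$ would divide $d$, hence $N$, hence $\bar v$. So $\bar v+N\bar z$ is primitive, and $v+Nz$ aligns $Q$. So does $z+v/N$, which tends to $z$ as $N\to\infty$.
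\end{proof}

\begin{lemma}\label{lm:alignall}
The whole set $E$ can be aligned.
\end{lemma}

\begin{proof}
Orient the boundary circles of $Z$ as its boundary. Their periods are nonzero real numbers with sum zero, and we give each circle the sign of its period. Choose two of the circles, taking them of the same sign if there are more than two. By Lemma \ref{lm:align}, some $v$ near $y$ aligns their images in $E$.

On $M_v$, suppose that $k$ leaves of $\hat S$ meet $E$. They cut $\hat S$ into cylinders $B_1,\dots,B_k$, which are the horizontal cylinders of $M_v$ outside $\cC$. By \eqref{eq:onto}, no $B_j$ is $\cM$-parallel to $\cC$. Each of the $k$ leaves carries the image of a boundary circle, and one carries the two chosen circles. Hence $k\leq3$.

We claim that some $B_j$ is free. This is clear if $k=1$. If $k\geq2$, the chosen circles have the same sign. Then one of the $k$ leaves carries circles of only one sign, since otherwise there would be at least $3+2$ circles. As functionals on $T$, the core curves on the two sides of this leaf differ by a nonzero multiple of $\gamma$. So they are not $\cM$-parallel. At most three cylinders thus fall into at least two classes, which proves the claim.

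Let $\beta$ be the core curve of a free $B_j$. Then $\beta^*\in T_\gamma$ by Theorem \ref{thm:cyl}. Since $\beta$ is a nonseparating simple closed curve of $\hat S$ that avoids $E$, the vector $\beta^*$ aligns $E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prepared}]
By Lemmas \ref{lm:align} and \ref{lm:alignall}, there are vectors $v$ arbitrarily close to $y$ that align $E$. On $M_v$, one leaf of $\hat S$ contains $E$. Its complement is a single cylinder $B$, which is free by \eqref{eq:onto}. The points of $E$ cut this leaf into the gaps. Let $I_l$ and $O_l$ be the parts of the top and bottom of $B$ that are collapsed to the $l$th point.

Property (i) is in Lemma \ref{lm:torus}. Property (ii) holds because the saddle connections of $K$ are $\cM$-parallel to $\cC$. Property (iii) holds because each side of a cylinder is connected, while different $l$ correspond to different components of $Z\cap K$. The gaps come from separatrices that are infinite on $M$, so their lengths tend to infinity as $v\to y$, whereas $\ell$ stays bounded. This gives (iv). Finally, a small change of $x$ makes it generic.
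\end{proof}

\section{Getting Two Simple Cylinders}\label{sec:simple}

Let $M$ be a prepared surface, and let $h_B$ be the height of $B$. The gaps are strips of height zero. The other strips run from an entrance to an exit, and we call them \emph{inner}. The first return map of the upward flow to the top of $B$ translates the base of each strip. We call the amount the \emph{displacement} of the strip. It is defined modulo the circumference of $B$, which exceeds $5\ell$.

\begin{proposition}\label{prop:simple}
One can shear $B$ so that all inner strips have displacement in $[-4\ell,0]$, and the vertical cylinders are exactly the closed inner strips. The vertical direction is then clean. Its cylinders are simple, have equal circumferences, and are not all homologous.
\end{proposition}

The main step is the following averaging argument.

\begin{lemma}\label{lm:height}
All inner strips have the same height $h>0$. When an inner strip is closed, the vertical cylinders miss the gaps, and they cover the same positive fraction of every entrance, every exit, and every cylinder of $\cC$.
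\end{lemma}

\begin{proof}
Let $A$ be the area of $\cC$, let $L$ be the total length of the entrances, and put $h=A/L$. The inner strips have total area $A$ and total width $L$. So $h$ is the average of their heights $h_J$, weighted by width.

Close an inner strip $J$. By Lemma \ref{lm:strips}(b), the vertical cylinders form one class $\cD$. By Lemma \ref{lm:prop}, they cover the same fraction $\theta>0$ of every entrance, exit, and cylinder of $\cC$. Let $\varepsilon\geq0$ be the total length that they cover in the gaps. Then $\cD$ has area $\theta A$ in $\cC$ and area $(\theta L+\varepsilon)h_B$ in $B$.

By Lemma \ref{lm:prop} again, every vertical closed geodesic is divided between $\cC$ and $B$ in the same ratio $h_J:h_B$ as $\delta_J$. Therefore
\[
h_J=\frac{\theta A}{\theta L+\varepsilon}\leq h .
\]
This holds for every inner strip $J$. Since $h$ is the average, we must always have $h_J=h$ and $\varepsilon=0$.
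\end{proof}

The \emph{itinerary} of an inner strip is the ordered list of the cylinders of $\cC$ that it crosses.

\begin{lemma}\label{lm:itin}
There are exactly two itineraries, and each contains a cylinder that the other does not.
\end{lemma}

\begin{proof}
Let $C\in\cC$ have core curve $\gamma_C$ and height $h_C$. For $z\in\gamma_C$, let $d^-(z)$ and $d^+(z)$ be the distances from $z$ to $B$ along the downward and upward rays. Each is defined unless its ray hits a zero on the way, and each is locally constant. At every $z$ at least one is defined, since $M$ has no vertical saddle connection. Where both are defined, $d^-+d^+=h$. So $d^-$ and $h-d^+$ fit together to a constant function on $\gamma_C$.

Thus all strips that cross $C$ do so at the same distance from their base, and only once. An itinerary is therefore determined by the vector $n\in\{0,1\}^{\cC}$ of intersection numbers of $\delta_J$ with the curves $\gamma_C$. By (i) and Lemma \ref{lm:strips}(a), these vectors span a plane. They lie on the line $\sum h_Cn_C=h$ in this plane, and a line contains at most two vertices of a cube. So there are exactly two itineraries. They have the same total height, so neither is contained in the other.
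\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
By (iii), all strips with the $i$th itinerary start in the same entrance $I^i$ and end in the same exit $O^i$. There are no other entrances or exits, and possibly $I^1=I^2$ or $O^1=O^2$.

Close a strip with the first itinerary. Say that an exit and an entrance face each other if a vertical segment across $B$ joins them. Each exit faces at most one entrance by (iv), and at least one by Lemma \ref{lm:height}. The same holds with exits and entrances exchanged, so facing is a bijection. As $O^1$ faces $I^1$, it follows that $O^2$ faces $I^2$. Hence every inner strip has a displacement in $[-2\ell,2\ell]$.

Shear $B$ further so that the largest of these displacements becomes zero. They now lie in $[-4\ell,0]$. Some inner strip is closed, so the vertical direction is clean. A vertical closed geodesic misses the gaps by Lemma \ref{lm:height}, and cannot jump over one by (iv). So it always returns to the same entrance, and it never moves to the right. It must therefore lie in a closed strip.

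The vertical cylinders thus all have circumference $h+h_B$. They meet every cylinder of $\cC$, so by Lemma \ref{lm:itin} both itineraries occur, and they are not all homologous. Finally, a vertical saddle connection $a$ has $P(a,\{B\})=h_B/(h+h_B)$ by Lemma \ref{lm:prop}. So it crosses $B$, and its length is at least $h+h_B$. Hence the vertical cylinders are simple.
\end{proof}

\begin{corollary}\label{cor:three}
There is a prepared surface in $\cM$ on which $\cC$ consists of two simple cylinders of equal circumference and equal height.
\end{corollary}

\begin{proof}
Propositions \ref{prop:nonhom} and \ref{prop:prepared} give a prepared surface. Apply Proposition \ref{prop:simple}, rotate by $\pi/2$, and apply Proposition \ref{prop:prepared} again. On the resulting prepared surface the cylinders of $\cC$ are simple. Their circumferences are still equal, because they are $\cM$-parallel.

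The top of a simple cylinder cannot be the bottom of a simple cylinder, since the endpoint of that saddle connection would have angle $2\pi$. So each itinerary is a single cylinder. By Lemmas \ref{lm:height} and \ref{lm:itin}, $\cC$ consists of two cylinders of height $h$.
\end{proof}

\section{Three Cylinders}\label{sec:three}

Let $M$ be as in Corollary \ref{cor:three}, with $\cC=\{C_1,C_2\}$. Let $a_i$, $b_i$, and $\gamma_i$ be the bottom, the top, and the core curve of $C_i$, and let $c$ be their common length. The top of $B$ consists of the gaps and $a_1,a_2$. Its bottom consists of the gaps and $b_1,b_2$. Figure \ref{fig:three} shows an example.

\begin{proposition}\label{prop:three}
The surface $M$ has a Prym involution $\tau$, and $T$ is contained in the $(-1)$-eigenspace $H^-$ of $\tau$ in $H^1(X,\Sigma;\R)$. Either $T=H^-$, or $X$ has a holomorphic involution $\iota$ with $\iota^*\omega=\omega$ whose $(+1)$-eigenspace $H^+$ equals $T$.
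\end{proposition}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.62]
\fill[blue!20] (4.5,0) rectangle (5.3,3.5);
\fill[blue!20] (11,0) rectangle (11.8,3.5);
\draw (-2.7,0) -- (11.8,0) -- (14.5,2) -- (0,2) -- cycle;
\draw (4.5,2) -- (3.8,3.5) -- (5.3,3.5) -- (6,2);
\draw (11,2) -- (10.3,3.5) -- (11.8,3.5) -- (12.5,2);
\foreach \t in {-2.7,1.8,3.8,5.3,8.3,10.3,11.8} \filldraw[fill=white] (\t,0) circle (3pt);
\foreach \t in {0,4.5,6,8,11,12.5,14.5} \filldraw[fill=white] (\t,2) circle (3pt);
\foreach \t in {3.8,5.3,10.3,11.8} \filldraw[fill=white] (\t,3.5) circle (3pt);
\node at (2,1) {$B$};
\node at (4.9,2.75) {\small $C_1$};
\node at (11.4,2.75) {\small $C_2$};
\node[above] at (2.2,2) {\small $G$};
\node[above] at (7,2) {\small $H_1$};
\node[above] at (9.3,2) {\small $G'$};
\node[above] at (13.5,2) {\small $H_2$};
\node[below] at (5.25,2) {\small $a_1$};
\node[below] at (11.75,2) {\small $a_2$};
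\node[above] at (4.55,3.5) {\small $b_1$};
\node[above] at (11.05,3.5) {\small $b_2$};
\node[below] at (-0.45,0) {\small $G$};
\node[below] at (2.8,0) {\small $H_1$};
\node[below] at (4.55,0) {\small $b_1$};
\node[below] at (6.8,0) {\small $G'$};
\node[below] at (9.3,0) {\small $H_2$};
\node[below] at (11.05,0) {\small $b_2$};
\end{tikzpicture}
\caption{A surface with four gaps $G,H_1,G',H_2$ (not to scale), after the shear of Proposition \ref{prop:simple}. The vertical cylinders are shaded.}
\label{fig:three}
\end{figure}

\subsection{Proof of Proposition \ref{prop:three}: The Involution}

Each $C_i$ consists of two strips. Let $J_i$ be the one that starts at the left end of $a_i$. It ends at the right end of $b_i$, and its displacement exceeds that of the other strip by $c\leq\ell$. After the shear of Proposition \ref{prop:simple}, the closed strips are therefore $J_1$ and $J_2$.

By Lemma \ref{lm:height}, $J_1$ and $J_2$ have the same width. So $C_1$ and $C_2$ are made from translates of one parallelogram, with the zeros at its corners. Since both strips are closed, the horizontal distance in $B$ from $a_1$ to $a_2$ equals the distance from $b_1$ to $b_2$. These two statements remain true when we undo the shear. It follows that a half-turn of $B$ exchanges $a_1$ with $b_2$ and $a_2$ with $b_1$, and that it extends by a half-turn exchanging $C_1$ and $C_2$.

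It remains to check the gluing along the gaps. Placed end to end, the gaps form a circle $F$. By (ii), we obtain $F$ from the top of $B$ by shrinking each $a_i$ to a point $\bar a_i$, and also from the bottom by shrinking each $b_i$ to a point $\bar b_i$. Some of these four points may coincide. As a map from top to bottom, the half-turn induces an orientation-reversing isometry $\rho$ of $F$. As a map from bottom to top, it induces $\rho^{-1}$. But $\rho$ is a reflection of a circle, so $\rho=\rho^{-1}$, and the gluing is respected.

We obtain a holomorphic involution $\tau$ with $\tau^*\omega=-\omega$. It has fixed points in $B$, so by the Riemann--Hurwitz formula it has four or eight in all. It is not hyperelliptic, because $\tau_*\gamma_1=-\gamma_2\neq-\gamma_1$. So $\tau$ is a Prym involution. The subspace $H^-$ is rational and contains $x$, which is generic in $T$. Hence $T\subset H^-$.

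\subsection{Proof of Proposition \ref{prop:three}: The Tangent Space}

Since $\rho(\bar a_1)=\bar b_2$ and $\rho(\bar a_2)=\bar b_1$, the four points have at most two images in the interval $F/\rho$. So the gaps form $n\leq3$ orbits under $\rho$. An element of $H^-$ is determined by its values on the gaps, on $a_1$, on one saddle connection crossing $C_1$, and on one crossing $B$.

Evaluating the elements of $T_{\gamma_1}$ on the gaps gives a vector space $R$ of functions on the set of gaps. The vectors $\beta^*$ and $\sigma_\cC$ of $T_{\gamma_1}$ both give the zero function. Hence
\begin{equation}\label{eq:dim}
3+\dim R\;\leq\;\dim T\;\leq\;\dim H^-\;\leq\;3+n .
\end{equation}

To produce elements of $R$, suppose that a shear of $B$ creates a vertical cylinder disjoint from $\cC$. By Lemmas \ref{lm:strips}(b) and \ref{lm:prop}, the vertical cylinders then form one class $\cD$, which is disjoint from $\cC$. So $\sigma_\cD\in T_{\gamma_1}$, and $R$ contains the function that assigns to each gap the length covered by $\cD$.

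The displacement of a gap $G$ has the form $s+c\,\nu(G)$, where $s$ depends only on the shear and $\nu(G)$ is an integer. Moving to the right along $F$, the function $\nu$ drops by one at each $\bar a_i$ and rises by one at each $\bar b_i$. The function $\nu\circ\rho$ has the same jumps and the same maximum, so $\nu\circ\rho=\nu$. Let $k\leq n$ be the number of values of $\nu$.

\begin{lemma}\label{lm:R}
We have $\dim R\geq k$. If $j$ is the largest or the smallest value of $\nu$, then $R$ contains the function $f_j$ that equals the length $|G|$ when $\nu(G)=j$ and is zero otherwise.
\end{lemma}

\begin{proof}
Let $b$ be the circumference of $B$. The ratio $c/b$ is irrational, because $x$ is generic and $B$ is not $\cM$-parallel to $\cC$.

Close a gap on which $\nu=j$. A vertical closed geodesic crosses only gaps, and its total displacement lies in $b\Z$. So the values of $\nu-j$ along it add up to zero. As $j$ is extreme, they all vanish. The vertical cylinders are therefore exactly the closed gaps with $\nu=j$, which gives $f_j\in R$.

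If $\nu$ has a third value, close a gap with that value. This gives an element of $R$ that is nonzero on that gap, where both functions $f_j$ vanish.
\end{proof}

If $k=n$, then \eqref{eq:dim} gives $T=H^-$. So assume that $\nu$ takes the same value on two orbits. On $F/\rho$, the image of each $\bar a_i$ contributes a jump of $\pm1$ if it is an interior point. Hence both images are interior, their jumps cancel, and the two orbits are the two ends of the interval. In particular $k=n-1\leq2$.

These two orbits are gaps $G$ and $G'$, each preserved by $\rho$. They are separated in $F$ by two arcs $H_1$ and $H_2$ exchanged by $\rho$, each of which is a gap or a point. Because the jumps cancel, we may number them so that $H_i$ has ends $\bar a_i$ and $\bar b_i$. Up to a mirror image, the top and the bottom of $B$ are therefore
\[
G\,a_1H_1\,G'\,a_2H_2 \qquad\text{and}\qquad G\,H_1b_1\,G'\,H_2b_2,
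\qquad |H_1|=|H_2|\geq0,
\]
as in Figure \ref{fig:three}. On each side of $B$, the midpoints of $G$ and $G'$ are at distance $b/2$.

\medskip
\noindent\underline{\emph{Case $|G|\neq|G'|$.}} Say $|G|>|G'|$. Shear $B$ so that $G$ and $G'$ have displacement $b/2$. The return map carries $G'$ to the middle of $G$ and back. So $G'$ is covered by vertical cylinders disjoint from $\cC$.

Since $c/b$ is irrational, the values of $\nu-\nu(G)$ along any vertical closed geodesic again add up to zero. If $H_1$ and $H_2$ are gaps, $\nu-\nu(G)$ takes the same nonzero value on both, so no such geodesic crosses them. But $G$ is longer than $G'$, so a subinterval of $G$ is carried into some $a_i$ or $H_i$. This subinterval is not covered by vertical cylinders.

We obtain a function in $R$ that equals $|G'|$ on $G'$ and is less than $|G|$ on $G$. It is not in the span of the $k$ functions $f_j$. So $\dim R\geq k+1=n$, and \eqref{eq:dim} gives $T=H^-$.

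\medskip
\noindent\underline{\emph{Case $|G|=|G'|$.}} Translate $B$ along itself by $b/2$, and exchange $C_1$ and $C_2$ by a translation. This respects all the gluings, and defines an involution $\iota$ with $\iota^*\omega=\omega$. As $x$ is generic, $T\subset H^+$. The gaps form $k$ orbits under $\iota$, so the count used for $H^-$ gives $\dim H^+\leq3+k$. On the other hand, $\dim T\geq3+k$ by \eqref{eq:dim} and Lemma \ref{lm:R}. Hence $T=H^+$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Apply Proposition \ref{prop:three}. The space $H^-+iH^-$ gives the period coordinates of the stratum of quadratic differentials that contains $(X,\omega^2)/\tau$. So if $T=H^-$, then $\cM$ is the corresponding component of $\cP\cap\cH^*(\kappa)$.

Otherwise $T=H^+=H^1(X/\iota,\Sigma/\iota;\R)$. Since $\dim p(T)=4$, the quotient $X/\iota$ has genus two, and the cover is unramified by the Riemann--Hurwitz formula. So $\cM$ is a component of the locus of unramified double covers of $\cH(2)$ or $\cH(1,1)$.

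On $p(T)$, the involutions $\tau$ and $\iota$ act by $-1$ and $+1$. Both eigenspaces have dimension four, so on the symplectic complement of $p(T)$ they act by $+1$ and $-1$. Thus $\tau\iota$ acts by $-1$ on $H^1(X;\R)$ and is a hyperelliptic involution. As $T\subset H^-\cap H^+$, both involutions persist along $\cM$, and $\cM\subset\cP\cap\cL$.

Conversely, on any surface in $\cP\cap\cL$, the product of a Prym involution and the hyperelliptic involution is an involution that fixes $\omega$ and a four-dimensional subspace of $H^1(X;\R)$. So that surface is an unramified double cover of a genus two translation surface. All loci of such covers in $\cH^*(\kappa)$ have the same dimension as $\cM$. Hence $\cM$ is a component of $\cP\cap\cL\cap\cH^*(\kappa)$.
\end{proof}

\end{document}
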